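# Optimal creation of quantum coherence with successive general measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measurement whose outcome is discarded can turn an incoherent state into a coherent one. Earlier work on qubits suggested that sharp measurements do this best and that additional outcomes are harmful. We show that both conclusions are reversed for successive measurements in large dimension $d$. The largest relative entropy of coherence created by $k$ measurements with $n$ outcomes each is $(1-q_{k,n})\ln d+O(1)$, and we find $q_{k,n}$ exactly. It vanishes precisely when $k\arcsin[(\sqrt n-1)/(\sqrt n+1)]\ge\pi/2$. Two POVMs with 34 outcomes, or ten binary POVMs, therefore come within a constant of the maximum $\ln d$. No fixed number of projective measurements can do so: $k$ of them fall short by $1+o(1)$ plus the $(k+1)$-fold iterated logarithm of $d$. We also extend the known $l_1$-norm optimum for qubits to a sharp bound for every POVM in every dimension.

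## I. Introduction

Coherence is the resource carried by superpositions of a preferred basis [1,2], and the ability of a channel to produce it is called cohering power [3]. Non-selective measurements are a restrictive case, because they cannot change a state without also making it more mixed.

Mohanty, Sharma, Sazim, Pradhan and Pati [4] studied this case for qubits. For a one-parameter family of unsharp measurements and an input with Bloch vector $\vec r$, they found that the largest output $l_1$-coherence is $\frac12\big(\sqrt{r_1^2+r_2^2}+|\vec r|\big)$, attained by a sharp measurement. From random sampling they conjectured that the created coherence decreases with the number of outcomes. They left general POVMs and higher dimensions open.

Other related work concerns projective measurements. Styliaris, Campos Venuti and Zanardi [5] computed the coherence created by one such measurement, averaged over incoherent inputs. A long sequence of them can drag a state along a path [6]. Pechen *et al.* [7] optimized finite sequences for a qubit, and Wang *et al.* [8] argued that two dimensions suffice for optimal transfer between pure states. Schild and Emary [9] showed that one unread projective measurement with $n$ outcomes changes a probability by at most $1-1/n$. For fixed $k$, dragging inside a two-dimensional subspace yields only a fixed fraction, smaller than one, of the maximal relative entropy of coherence $\ln d$. To our knowledge, the true optimum was not known for either projective or general measurements.

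Our findings are the following.

(i) For one measurement, we prove a sharp $l_1$-norm bound for all POVMs and dimensions. We also find the exact relative entropy optimum in large dimension. The first does not depend on the number of outcomes, and the second increases with it.

(ii) For $k$ measurements with $n$ outcomes, we determine the exact coefficient of $\ln d$. This is our main result. It shows when POVMs have a higher rate than projective measurements and when they reach $\ln d-O(1)$.

(iii) For $k$ projective measurements with any number of outcomes, we determine the optimum up to a vanishing error.

(iv) The number of projective measurements needed to come within $\varepsilon$ of $\ln d$ diverges with $d$, whereas the number of POVMs does not. We find both numbers asymptotically.

Sections II–V prove these statements in order, and Sec. VI lists open questions.

*Prelude.*— Fix a basis $|0\rangle,\dots,|d-1\rangle$ with $d\ge2$. Logarithms are natural, $S$ is the von Neumann entropy and $h$ is the binary entropy. We use the convex coherence measures [1]

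$$C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|,\qquad C_r(\rho)=S(\rho^D)-S(\rho),$$

where $\rho^D$ is the diagonal part of $\rho$. The second equals the distillable coherence [2].

As in Ref. [4], a POVM $\{E_i\}_{i=1}^n$ acts by the Lüders rule

$$\Lambda(\rho)=\sum_{i=1}^nA_i\rho A_i,\qquad A_i=\sqrt{E_i}.\tag{1}$$

Zero elements are allowed. A sequence of measurements gives the states $\rho_j=\Lambda_j(\rho_{j-1})$, $j=1,\dots,k$. There is no feedback and no evolution between the measurements.

The channel (1) is unital, so $\rho_j$ is majorized by $\rho_{j-1}$. Hence the entropy cannot decrease, and the purity and the largest eigenvalue cannot increase. Moreover, $\Lambda$ is self-adjoint for the Hilbert–Schmidt inner product, and for Hermitian $X$,

$$\operatorname{Tr}X\Lambda(X)=\sum_i\|A_i^{1/2}XA_i^{1/2}\|_2^2=\|X\|_2^2-\frac12\sum_i\|[A_i,X]\|_2^2 .$$

Thus $0\le\Lambda\le\mathrm{id}$ as an operator on this inner product space. In particular $\Lambda^2\le\Lambda$, which gives

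$$\operatorname{Tr}\rho_j^2\le\operatorname{Tr}\rho_j\rho_{j-1}.\tag{2}$$

Let $\mathcal C_{k,n}(d)$ be the supremum of $C_r(\rho_k)$ over incoherent $\rho_0$ and sequences of $k$ POVMs with $n$ outcomes each. Put $\mathcal C_k=\sup_n\mathcal C_{k,n}$. A superscript P restricts the measurements to projective ones.

By convexity and permutation symmetry, we take $\rho_0=|0\rangle\langle0|$ in these optimizations. We write

$$s=S(\rho_k),\qquad q=\langle0|\rho_k|0\rangle,$$

and call $q$ the survival probability.

**Lemma 1.** Each of the above optima is the supremum, over the allowed sequences, of

$$F=h(q)+(1-q)\ln(d-1)-s.\tag{3}$$

*Proof.* We have $C_r(\rho_k)\le F$, with equality when the last $d-1$ diagonal entries of $\rho_k$ are equal. Choose a unitary that fixes $|0\rangle$ and maps an eigenbasis of the compression of $\rho_k$ to $|0\rangle^\perp$ onto the Fourier basis of that subspace. Conjugating all the POVMs by it makes these entries equal and preserves $q$ and $s$. ∎

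The deficit $D=\ln d-F$ satisfies

$$D\ge s,\qquad -h(q)\le D-s-q\ln d\le\frac1{d-1}.\tag{4}$$

The task is therefore to empty the initial state while producing little entropy.

**Lemma 2.** For an $n$-outcome POVM, the operator $T=n^{-1/2}\sum_iA_i$ satisfies $n^{-1/2}\mathbb I\le T\le\mathbb I$. For a sequence of such POVMs,

$$q\ge|\langle0|T_k\cdots T_1|0\rangle|^2.\tag{5}$$

*Proof.* For the first claim, sum $A_i^2\le A_i\le\frac12(n^{1/2}A_i^2+n^{-1/2}\mathbb I)$ over $i$. For the second, apply the Cauchy–Schwarz inequality to the $n^k$ terms of

$$q=\sum_{i_1,\dots,i_k}\big|\langle0|A^{(k)}_{i_k}\cdots A^{(1)}_{i_1}|0\rangle\big|^2.\qquad∎$$

## II. Coherence created by a single measurement

### A. The $l_1$-norm

**Theorem 1.** For every state $\rho$ and every POVM,

$$C_{l_1}(\Lambda(\rho))\le\frac12\Big[C_{l_1}(\rho)+\sqrt{(d-1)(d\operatorname{Tr}\rho^2-1)}\Big].\tag{6}$$

A two-outcome projective measurement attains the bound whenever $\rho=p|\psi\rangle\langle\psi|+(1-p)\mathbb I/d$ with $0\le p\le1$. In particular, the maximum over incoherent inputs is $(d-1)/2$.

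*Proof.* Choose a Hermitian matrix $W$ with zero diagonal and off-diagonal entries of modulus one, such that $C_{l_1}(\Lambda(\rho))=\operatorname{Tr}W\Lambda(\rho)$. The map $R=2\Lambda-\mathrm{id}$ is a Hilbert–Schmidt contraction and fixes $\mathbb I$. Hence

$$2\operatorname{Tr}W\Lambda(\rho)=\operatorname{Tr}W\rho+\operatorname{Tr}WR(\rho-\mathbb I/d)\le C_{l_1}(\rho)+\sqrt{d(d-1)}\,\|\rho-\mathbb I/d\|_2 ,$$

which is (6).

For equality, let $|\chi\rangle$ be a maximally coherent state whose amplitudes have the same phases as those of $|\psi\rangle$. Let $P$ project onto $|\psi\rangle+|\chi\rangle$. The reflection $U=2P-\mathbb I$ maps $|\psi\rangle$ to $|\chi\rangle$, and the measurement $\{P,\mathbb I-P\}$ produces $(\rho+U\rho U)/2$. This state has coherence $\frac12[C_{l_1}(\rho)+p(d-1)]$. That equals the bound, since $d\operatorname{Tr}\rho^2-1=p^2(d-1)$. ∎

Every qubit state has the stated form, so the one-parameter optimum of Ref. [4] is optimal among all POVMs. Replacing an element $E$ by two copies of $E/2$ does not change the channel. The maximum is therefore the same for every $n\ge2$, even if zero elements are forbidden. Read as a statement about maxima, the conjecture of Ref. [4] is false. The decay seen there describes the best member of a finite random sample.

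### B. The relative entropy

Suppose that the state is $p|0\rangle\langle0|+\tau$, where $\tau\ge0$ vanishes on an $m$-dimensional subspace containing $|0\rangle$. Measure an orthonormal basis of that subspace whose vectors all have overlap $m^{-1/2}$ with $|0\rangle$, adding the projector onto the orthogonal complement to one outcome. This leaves $\tau$ unchanged and spreads the weight $p$ uniformly over the subspace. We call this projective measurement an *$m$-splitting*.

**Theorem 2.** If $n\ge2$ and $d\ge1+(n-1)e^n$, then

$$\mathcal C_{1,n}(d)=\Big(1-\frac1n\Big)\ln\frac{d-1}{n-1}.$$

*Proof.* Lemma 2 gives $q\ge1/n$, and Eq. (2) gives

$$S(\rho_1)\ge-\ln\operatorname{Tr}\rho_1^2\ge-\ln\langle0|\rho_1|0\rangle.\tag{7}$$

So $F\le f(q):=h(q)+(1-q)\ln(d-1)+\ln q$. The function $f$ is concave, and $f'(1/n)=n-\ln\frac{d-1}{n-1}\le0$. Hence $F\le f(1/n)$, which is the stated value. An $n$-splitting attains it. ∎

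## III. Role of successive generalized measurements

Throughout this section $n\ge2$, and

$$\mu=\frac1{\sqrt n},\qquad c=\frac{1+\mu}2,\qquad r=\frac{1-\mu}2,\qquad \theta=\arcsin\frac rc=\arcsin\frac{\sqrt n-1}{\sqrt n+1}.$$

A projective measurement has $T=\mu\mathbb I$, which only shrinks a vector. For a general POVM, $T$ can also turn it. The angle $\theta$ is the classical Kantorovich bound on the turning angle of an operator with spectrum in $[\mu,1]$. Adding such angles along a product is an idea from operator trigonometry [10], and the extremal problem for two factors goes back to Strang [11]. We first show that measurements can realize the extremal operators with no loss in (5).

### A. A POVM that acts as a partial polarizer

Let $V$ be a subspace with orthonormal basis $|u\rangle,|w\rangle$, and let $Z\perp V$ be a subspace of dimension $n-1$ with projector $\Pi_Z$. Choose an orthonormal basis $|e_1\rangle,\dots,|e_n\rangle$ of $\mathbb C|w\rangle\oplus Z$ such that $|w\rangle=\mu\sum_i|e_i\rangle$. Define

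$$E_i=|e_i\rangle\langle e_i|+\frac Qn,\qquad Q=\mathbb I-\sum_i|e_i\rangle\langle e_i|.\tag{8}$$

**Lemma 3.** For the POVM (8), $T$ acts on $V$ as $|u\rangle\langle u|+\mu|w\rangle\langle w|$. For any $|v\rangle\in V$ and any $\tau$ supported on $(V\oplus Z)^\perp$,

$$\Lambda\big(|v\rangle\langle v|+\tau\big)=T|v\rangle\langle v|T+\frac{|\langle w|v\rangle|^2}{n}\,\Pi_Z+\tau.\tag{9}$$

*Proof.* We have $A_i=|e_i\rangle\langle e_i|+\mu Q$. Thus $T=Q+\mu(\mathbb I-Q)$ and $\Lambda(\tau)=\tau$. If $|v\rangle=x|u\rangle+y|w\rangle$, then $A_i|v\rangle=\mu(x|u\rangle+y|e_i\rangle)$. Summing over $i$ gives

$$\Lambda(|v\rangle\langle v|)=|x|^2|u\rangle\langle u|+\mu\big(x\bar y|u\rangle\langle w|+\bar xy|w\rangle\langle u|\big)+\mu^2|y|^2\big(|w\rangle\langle w|+\Pi_Z\big),$$

which is (9). ∎

The part of the state in $V$ stays pure. One of its components is attenuated, and the removed weight is deposited in $Z$.

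### B. The optimal rate

Define

$$q_{k,n}=\begin{cases}n^{-k},& k\sin\theta\le1,\\[4pt] \Big[c\,\dfrac{\sin(k-1)\alpha_*}{\sin k\alpha_*}\Big]^{2k}\cos^2k\alpha_*,& k\sin\theta>1\ \text{ and }\ k\theta<\pi/2,\\[8pt] 0,& k\theta\ge\pi/2.\end{cases}\tag{10}$$

In the middle case, $\alpha_*$ is the unique solution in $(0,\theta)$ of $\sin\alpha=\sin\theta\,\sin k\alpha$. The three cases are disjoint because $\sin\theta>2\theta/\pi$.

**Theorem 3.** Let $k\ge1$, $n\ge2$ and $d\ge k(n-1)+2$. The smallest survival probability after $k$ measurements with $n$ outcomes each is exactly $q_{k,n}$, and

$$-\ln\big[k(n-1)+1\big]\le\mathcal C_{k,n}(d)-(1-q_{k,n})\ln(d-1)\le\ln2.\tag{11}$$

For projective measurements, both statements hold with $n^{-k}$ in place of $q_{k,n}$. In the middle case of (10), $0<q_{k,n}<n^{-k}$.

*Proof.* Consider the disc $|z-c|\le r$ in the complex plane. The ray of argument $\alpha\in[0,\pi]$ meets it exactly when $\alpha\le\theta$. The nearest point of intersection has modulus

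$$b(\alpha)=c\Big(\cos\alpha-\sqrt{\sin^2\theta-\sin^2\alpha}\Big).$$

We have $b(0)=\mu$ and

$$(\ln b)'(\alpha)=\frac{\sin\alpha}{\sqrt{\sin^2\theta-\sin^2\alpha}}.\tag{12}$$

This derivative increases, so $\ln b$ is convex on $[0,\theta]$. Put $g(\alpha)=b(\alpha)^k\cos k\alpha$.

*Construction.* Take $V=\operatorname{span}\{|0\rangle,|1\rangle\}$ and mutually orthogonal subspaces $Z_1,\dots,Z_k\subset V^\perp$ of dimension $n-1$. At step $j$, use Lemma 3 with $Z=Z_j$ and a real orthonormal basis $|u\rangle,|w\rangle$ of $V$. By induction, $\rho_j=|v_j\rangle\langle v_j|+\tau_j$, where $|v_j\rangle=T_j\cdots T_1|0\rangle$ is a real vector in $V$ and $\tau_j$ is supported on $Z_1\oplus\dots\oplus Z_j$.

Represent a real vector $x|0\rangle+y|1\rangle$ by the number $x+iy$. On $V$, the operator $T_j$ is $c\mathbb I$ plus $r$ times the reflection in $|u\rangle$. If $|u\rangle$ makes an angle $\beta$ with $|v_{j-1}\rangle$, step $j$ therefore multiplies the representing number by $c+re^{2i\beta}$. Any point of the boundary circle can be chosen in this way.

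Choosing $b(\alpha)e^{i\alpha}$ at every step gives

$$q=g(\alpha)^2,\qquad\operatorname{rank}\rho_k\le k(n-1)+1,\tag{13}$$

for any $\alpha\in[0,\theta]$. If $k\theta\ge\pi/2$, the choice $\alpha=\pi/(2k)$ gives $q=0$.

*Optimality.* Assume $k\theta<\pi/2$. For an arbitrary sequence of POVMs, put $|v_j\rangle=T_j\cdots T_1|0\rangle$. These vectors are nonzero by Lemma 2. Regard $\mathbb C^d$ as a real space with inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$. Let $\alpha_j$ be the angle between $v_{j-1}$ and $v_j$, and let $t_j=\|v_j\|/\|v_{j-1}\|$.

Lemma 2 gives $\|T_j-c\mathbb I\|\le r$, and hence $|t_je^{i\alpha_j}-c|\le r$. Thus $\alpha_j\le\theta$ and $t_j\ge b(\alpha_j)$.

Let $\bar\alpha$ be the mean of the $\alpha_j$. By the triangle inequality for angles, the angle between $v_0$ and $v_k$ is at most $k\bar\alpha<\pi/2$. Convexity of $\ln b$ now yields

$$\operatorname{Re}\langle0|v_k\rangle\ge\cos(k\bar\alpha)\prod_{j=1}^kb(\alpha_j)\ge g(\bar\alpha)>0.$$

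By (5) and (13), the minimum of $q$ is $\min_{[0,\theta]}g^2$.

*Evaluation.* The right side of (12) equals $\tan\arcsin(\sin\alpha/\sin\theta)$. So on $(0,\theta)$, the derivative $g'$ has the sign of $\sin\alpha-\sin\theta\sin k\alpha$. The ratio

$$\frac{\sin k\alpha}{\sin\alpha}=\sum_{j=0}^{k-1}\cos\big[(k-1-2j)\alpha\big]$$

starts at $k$, decreases strictly on $[0,\theta]$ if $k\ge2$, and ends below $1/\sin\theta$.

If $k\sin\theta\le1$, the minimum is therefore $g(0)=\mu^k$. Otherwise $g$ decreases strictly up to the unique root $\alpha_*$ and increases afterwards. At that root, $\sqrt{\sin^2\theta-\sin^2\alpha_*}=\sin\alpha_*\cot k\alpha_*$, so $b(\alpha_*)=c\sin(k-1)\alpha_*/\sin k\alpha_*$. This proves (10) and the strict inequalities.

The upper bound in (11) follows from (3), using $q\ge q_{k,n}$, $h\le\ln2$ and $s\ge0$. The lower bound follows from (3) and the rank bound in (13).

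For projective measurements, (5) reads $q\ge n^{-k}$, as also follows from the pinching inequality [12]. A sequence of $k$ $n$-splittings attains this value with rank $k(n-1)+1$. ∎

### C. Observations

Theorem 3 has the following consequences.

1. POVMs achieve a strictly larger coefficient of $\ln d$ than projective measurements exactly when $k\ge2$ and $\sqrt n>(k+1)/(k-1)$.

2. The difference $\ln d-\mathcal C_{k,n}(d)$ stays bounded as $d\to\infty$ exactly when $k\ge2$ and $n\ge\tan^4\big(\frac\pi4+\frac\pi{4k}\big)$. The least such $n$ is given below.

| $k$ | 2 | 3 | 4 | 5 | 6 to 9 | 10 or more |
|---|---|---|---|---|---|---|
| least $n$ | 34 | 9 | 6 | 4 | 3 | 2 |

3. By convexity, choosing projective measurements at random gives no gain. The one-parameter unsharp channel of Ref. [4] is a mixture of a projective measurement and the identity, so it could not reveal the advantage.

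*Example.*— For $k=2$ and $9\le n\le33$, Eq. (10) becomes

$$q_{2,n}=\Big(\frac{6\sqrt n-n-1}{8n}\Big)^2 .$$

For $n=34$ and $d\ge68$, two unread measurements move $|0\rangle$ with certainty into its orthogonal complement. The final state has rank at most 67, and

$$\mathcal C_{2,34}(d)\ge\ln\frac{d-1}{67}.\tag{14}$$

## IV. Limits of successive projective measurements

Projective measurements can lower $q$ by using more outcomes, but this produces more entropy. We now find the best balance. Write $\ln_1d=\ln d$ and $\ln_{j+1}d=\ln(\ln_jd)$.

**Theorem 4.** Let $k\ge1$ and $\ell=\ln_{k+1}d\ge1$. Then

$$\mathcal C^{\rm P}_k(d)=\ln d-\ell-1+O\big(\ell^{3/2}e^{-\ell/2}\big),\tag{15}$$

with a constant independent of $k$ and $d$. For $k=1$ the same formula holds for general POVMs.

*Proof.* Set $x_0=\ell$ and $x_j=e^{x_{j-1}}$, so that $x_k=\ln d$.

*Construction.* At step $j$, perform an $m_j$-splitting with $m_j=\lfloor x_j\rfloor\ge2$. There are enough dimensions, since $e^x\ge2x$ gives $\sum_jm_j\le2\ln d\le d$.

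Put $M_0=1$ and $M_j=m_1\cdots m_j$. Then $q=1/M_k$ and $s=\sum_{j=1}^k(\ln m_j)/M_{j-1}$. Using $\ln m_j\le x_{j-1}$ and $x_j\le m_j+1$, we obtain

$$s+q\ln d\le\ell+\sum_{j=1}^k\frac{m_j+1}{M_j}\le\ell+1+\frac2{m_1-1}.\tag{16}$$

By (4), $D\le\ell+1+O(e^{-\ell})$.

*Reduction.* For the converse, we may assume that $D\le\ell+1$. Since $D\ge0$, we may also assume that $\ell$ exceeds a large absolute constant. Equation (4) gives $s+q\ln d\le\ell+2$. With $a=2\ell+4$, it follows that

$$q\le\frac a{x_k},\qquad S(\rho_j)+\ln(1+a)\le a\quad\text{for all }j.\tag{17}$$

We shall use the elementary inequality

$$-\ln p+pe^{\ell}\ge\ell+1\qquad(p>0).\tag{18}$$

For $k=1$ and any POVM, Eqs. (4), (7) and (18) give $D\ge\ell+1-h(q)$. Since $q\le ae^{-\ell}$, this proves the claim. From now on $k\ge2$ and the measurements are projective.

*Comparing consecutive states.* Let $\phi(x)=1/\ln(1+1/x)$ and $\phi(0)=0$. Inversion reverses the order of positive definite matrices, and the logarithm preserves it. By continuity at zero, $\phi$ is therefore operator monotone on $[0,\infty)$, and hence concave [13]. The same holds for its iterates $\phi^{\circ j}$.

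The state $\rho_j$ commutes with the projectors of measurement $j$. For every function $f$, we therefore have

$$\operatorname{Tr}\rho_{j-1}f(\rho_j)=\operatorname{Tr}\rho_jf(\rho_j).\tag{19}$$

Taking $f$ to be the indicator of zero shows that $\operatorname{supp}\rho_{j-1}\subseteq\operatorname{supp}\rho_j$. This inclusion is the property that the POVM (8) violates.

Define $K_j=\ln(\mathbb I+a\rho_j^{-1})$ on the support of $\rho_j$, and zero elsewhere. By (17) and (19),

$$\kappa_j:=\big\|K_j^{1/2}\rho_{j-1}K_j^{1/2}\big\|\le\operatorname{Tr}\rho_{j-1}K_j\le S(\rho_j)+\ln(1+a)\le a.$$

The inverse of $K_j$ on its support is $\phi(\rho_j/a)$. Consequently

$$\rho_{j-1}\le\kappa_j\,\phi(\rho_j/a)\le a\,\phi(\rho_j/a).\tag{20}$$

Operator monotonicity lets us iterate (20), which gives $\phi(\rho_2/a)\le\phi^{\circ(k-1)}(\rho_k/a)$. Jensen's inequality, Eq. (17) and the bound $\phi(1/x_j)\le1/x_{j-1}$ then yield

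$$\langle0|\phi(\rho_2/a)|0\rangle\le\phi^{\circ(k-1)}(q/a)\le\frac1{x_1}=e^{-\ell}.$$

Put $p=\langle0|\rho_1|0\rangle$. By (2), $p\ge\operatorname{Tr}\rho_1^2\ge\operatorname{Tr}\rho_2^2>0$. Equation (20) with $j=2$ gives

$$pe^\ell\le\kappa_2\le a.\tag{21}$$

*The entropy after two steps.* Let $t=\ln(e/p)$. Define $J=(-\ln\rho_2-t)_+$ on the support of $\rho_2$, and zero elsewhere, where $y_+=\max(y,0)$. Then $K_2\le[t+\ln(1+a)]\mathbb I+J$. Using $\|\rho_1\|\le\sqrt p$ and (19), we find

$$\kappa_2=\big\|\rho_1^{1/2}K_2\rho_1^{1/2}\big\|\le\eta+\operatorname{Tr}\rho_2J,\qquad\eta:=\sqrt p\,\ln\frac{e(1+a)}p.\tag{22}$$

Every $\lambda>0$ satisfies

$$-\ln\lambda\ge t-\frac\lambda p+(-\ln\lambda-t)_+ .$$

This is immediate when the last term is positive. Otherwise it is the inequality $\ln(\lambda/p)\le\lambda/p-1$. Multiply by $\lambda$ and sum over the nonzero eigenvalues of $\rho_2$. Since $\operatorname{Tr}\rho_2^2\le p$, the result is

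$$S(\rho_2)\ge-\ln p+\operatorname{Tr}\rho_2J.$$

Combining this with (18), (21) and (22), we conclude that

$$D\ge s\ge S(\rho_2)\ge-\ln p+pe^\ell-\eta\ge\ell+1-\eta.$$

Finally, $\eta$ is increasing in $p$ on $(0,1]$, and $p\le ae^{-\ell}$. Hence $\eta=O(\ell^{3/2}e^{-\ell/2})$. ∎

Equations (14) and (15) show that, for every fixed $k$,

$$\mathcal C_{2,34}(d)-\mathcal C_k^{\rm P}(d)\longrightarrow\infty\qquad(d\to\infty).$$

Two POVMs thus have an unbounded advantage over any fixed number of projective measurements. By the case $k=1$ of Theorem 4, two is also the least number of POVMs that keeps the deficit bounded. The divergence is very slow, so this comparison is an asymptotic one.

## V. Approach to maximal coherence

Let $\ln^*d$ be the least $j$ for which $\ln_jd<1$.

**Theorem 5.**

(a) For fixed $\varepsilon>0$ and $d\to\infty$, the least $k$ with $\mathcal C_k^{\rm P}(d)\ge\ln d-\varepsilon$ is $\ln^*d+O_\varepsilon(1)$.

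(b) The lower and upper limits of $\ln d-\mathcal C_k(d)$ as $d\to\infty$ are both

$$\Big(\frac{\pi^2}4+o(1)\Big)\frac{\ln k}k\qquad(k\to\infty).$$

*Proof. Constructions.* Begin with the dragging procedure of Refs. [6,7]. For $j=1,\dots,N$, with $N\ge2$, measure the projector onto $\cos\frac{j\pi}{2N}|0\rangle+\sin\frac{j\pi}{2N}|1\rangle$. Each step shortens the Bloch vector by the factor $\cos(\pi/N)$. The result is

$$(1-p_N)|1\rangle\langle1|+p_N|0\rangle\langle0|,\qquad p_N=\frac{1-\cos^N(\pi/N)}2\le\frac{\pi^2}{4N}.$$

Next apply a sequence of measurements inside $|1\rangle^\perp$, adding $|1\rangle\langle1|$ to one element of each. Suppose that this second sequence, acting on $|0\rangle$, gives entropy $s'$ and survival probability $q'$. By (4), the combined sequence has

$$D\le h(p_N)+p_N(s'+q'\ln d)+\frac1{d-1}.\tag{23}$$

For (a), use the $\ln^*d-2$ splittings of Theorem 4. They need at most $2\ln d$ dimensions and have $1\le\ell<e$. Equation (16) gives $s'+q'\ln d<6$. For large $d$, a value of $N$ depending only on $\varepsilon$ then makes $D\le\varepsilon$.

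For (b), take $N=k-2$ and finish with the two POVMs of Eq. (14). They have $q'=0$ and $s'\le\ln67$, so (23) gives the required upper bound.

*Converse for (a).* If $\ln^*d-k$ exceeds a sufficiently large constant depending on $\varepsilon$, then $\ln_{k+1}d$ is large enough that the deficit in (15) exceeds $\varepsilon$.

*Converse for (b).* Let $k$ be large. It suffices to consider sequences with $D\le k^{-1/2}$. Let $1-\delta$ be the largest eigenvalue of $\rho_k$. Then $\delta\le-\ln(1-\delta)\le s\le k^{-1/2}$.

Each $\rho_j$ has a largest eigenvalue $\lambda_j\ge1-\delta>1/2$, with a rank-one eigenprojector $P_j$. Define $\beta_j\in[0,\pi/2]$ by $\cos^2\beta_j=\operatorname{Tr}P_jP_{j-1}$. From $\rho_j\le\lambda_jP_j+(1-\lambda_j)(\mathbb I-P_j)$ we get

$$\operatorname{Tr}\rho_j(P_j-P_{j-1})\ge(1-2\delta)\sin^2\beta_j .$$

The same inequality holds with the two states and the two projectors exchanged. Add the two, and apply the Cauchy–Schwarz inequality with $\|P_j-P_{j-1}\|_2=\sqrt2\sin\beta_j$. Together with (2), this gives

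$$2(1-2\delta)^2\sin^2\beta_j\le\|\rho_j-\rho_{j-1}\|_2^2\le\operatorname{Tr}\rho_{j-1}^2-\operatorname{Tr}\rho_j^2 .$$

The right sides sum to at most $2\delta$. So the $\beta_j$ are uniformly small for large $k$, and $\sum_j\beta_j^2\le(1+o(1))\delta$, uniformly in $d$.

On the other hand, (4) gives $\operatorname{Tr}P_0P_k\le2q\le4/\ln d$. The triangle inequality for the Fubini–Study distance yields

$$\sum_j\beta_j\ge\arccos\frac2{\sqrt{\ln d}}\longrightarrow\frac\pi2\qquad(d\to\infty).$$

Since $\sum_j\beta_j^2\ge(\sum_j\beta_j)^2/k$, we obtain $\delta\ge(1-o(1))\pi^2/(4k)$ when first $d$ and then $k$ tends to infinity. The bound $D\ge s\ge h(\delta)$ completes the proof. ∎

## VI. Conclusion

We have found the exact rate at which $k$ non-selective measurements with $n$ outcomes create distillable coherence. For a single measurement, a sharp one achieves the optimal rate. For successive measurements, unsharpness helps, because a projective measurement can only preserve or enlarge the support of a state, whereas a POVM can also turn it. Once the available turning angles add up to $\pi/2$, the initial state can be emptied at an entropy cost independent of the dimension. A fixed number of projective measurements always leaves an iterated-logarithm deficit.

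We have not determined the additive constant in (11) for $k\ge2$, and we do not claim that the constant 67 in (14) is optimal. The exact $l_1$-norm optimum for several measurements in dimension $d\ge3$ also remains to be found.
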